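\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,times}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Ecut}[1]{E_{cut}(#1)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sdp}{sdp}

\title{Tight SDP Rounding for Hypergraph Small Set Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Hypergraph Small Set Expansion problem, we look for a least expanding set among those that contain at most a $\delta$ fraction of the vertices of a hypergraph. Louis and Makarychev gave an $O_\eps(\delta^{-1}\log\delta^{-1}\log\log\delta^{-1}\sqrt{\log n})$ approximation algorithm that exceeds the size bound by a factor of at most $1+\eps$. We improve the ratio to
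\[
O\Bigl(\delta^{-1}\sqrt{\log n/\log \delta^{-1}}\Bigr),
\]
with an absolute constant for all $\eps\ge\delta$. For fixed $\eps$, we get the same ratio for Small Set Vertex Expansion.

Our rounding is optimal. For the SDP with the spreading constraint of Bansal et al., we determine the integrality gap up to a constant factor for all $n$, $\eps$ and $\delta\le 1/3$. The stronger SDP of Louis and Makarychev has the same gap whenever $1/\delta$ is at most polylogarithmic in $n$. We also determine the optimal distortion of hypergraph orthogonal separators. Finally, we show that under the Small Set Expansion Hypothesis there is no $\delta^{-1+\eta}\,\mathrm{polylog}\,n$ approximation for any $\eta>0$, unless $\mathrm{NP}\subseteq \mathrm{BPTIME}(n^{O(\log\log n)})$.
\end{abstract}

\section{Introduction}

This paper is about finding small sets that cut few hyperedges. We measure the quality of a set as follows.

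\begin{definition}[Hypergraph Expansion]
Let $H=(V,E)$ be a hypergraph with $n$ vertices; hyperedges may be repeated. A set $S$ \emph{cuts} $e$ if $e$ meets both $S$ and $V\setminus S$. Write $\Ecut S$ for the family of hyperedges that $S$ cuts. For $\varnothing\ne S\subsetneq V$, let
\[
\phi(S)=\frac{|\Ecut S|}{\min(|S|,|V\setminus S|)}.
\]
\end{definition}

\begin{problem}[Hypergraph Small Set Expansion, H-SSE]
The input is a hypergraph $H$ and a number $\delta\in[1/n,1/2]$. The goal is to find a set that attains
$\phi^*_{H,\delta}=\min\{\phi(S): 0<|S|\le\delta n\}$.
\end{problem}

For graphs, the problem goes back to Raghavendra and Steurer~\cite{RS}. Bansal et al.~\cite{BFK} gave an $O_\eps(\sqrt{\log n\log\delta^{-1}})$ approximation for graphs that outputs a set of size at most $(1+\eps)\delta n$. Louis and Makarychev~\cite{LM} introduced the hypergraph problem. Their main theorem gives the ratio
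\[
O_\eps\bigl(\delta^{-1}\log\delta^{-1}\log\log\delta^{-1}\sqrt{\log n}\bigr)
\]
with the same size guarantee, where the hidden factor is polynomial in $1/\eps$. They also showed that their SDP has integrality gap $\Omega(1/\delta)$.

Later work has dealt with other regimes. The bounds of Chan, Louis, Tang and Zhang~\cite{CLTZ} for small sets depend on the size of the hyperedges. So do those of Ghoshal and Louis~\cite{GL}, whose algorithm runs in time $n^{\mathrm{poly}(1/\delta)}$. For vertex expansion, Chlamt\'a\v{c}, Dinitz and Makarychev~\cite{CDM} observed that there is an $O(\delta n\log n)$ approximation, which is preferable when $\delta n$ is well below $\sqrt n$. For larger sets and unrestricted hyperedges, the ratio of~\cite{LM} is the best published one that we know of.

We improve this ratio by a factor of $\log^{3/2}\delta^{-1}\log\log\delta^{-1}$, and we make the dependence on $\eps$ additive. Throughout, $k=\delta n$. We assume that $k$ is an integer, since rounding it down changes $\delta$ by at most a factor of 2. Logarithms are natural unless a base is shown. For $k\ge1$ and $m\ge2$, define
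\[
\Gamma(k,m)=m\sqrt{1+\frac{\log k}{\log m}},
\]
and let
\[
\Gamma^*=\Gamma(k,1/\delta)+\Gamma(k,1/\eps)
=\frac1\delta\sqrt{\frac{\log n}{\log(1/\delta)}}+\frac1\eps\sqrt{\frac{\log(k/\eps)}{\log(1/\eps)}} .
\]
Scaling $k$ or $m$ by a constant changes $\Gamma(k,m)$ by at most a constant factor, and $\Gamma(k,m)/\sqrt m$ increases with $m$ for $m\ge3$.

\begin{theorem}\label{thm:main}
Given a hypergraph $H$, $\delta\in[1/n,1/2]$ and $\eps\in(0,1/2]$, one can find in randomized polynomial time, with high probability, a nonempty set $S$ with
\[
|S|\le(1+\eps)\delta n\qquad\text{and}\qquad \phi(S)\le O(\Gamma^*)\cdot\phi^*_{H,\delta}.
\]
The hidden constant is absolute. In particular, the ratio is $O\bigl(\delta^{-1}\sqrt{\log n/\log\delta^{-1}}\bigr)$ for every $\eps\ge\delta$.
\end{theorem}

The choice $\eps=1/(2k)$ gives $|S|\le k$, so from now on we assume that $\eps\ge1/(2k)$.

We next show that the rounding cannot be improved. We consider two relaxations, both given in Section~\ref{sec:prelim}. The \emph{basic SDP} has the spreading constraint of~\cite{BFK}, and it is the one our algorithm rounds. The \emph{strong SDP} is the relaxation of~\cite{LM}. The \emph{integrality gap} for parameters $(n,\delta,\eps)$ is the worst ratio, over hypergraphs on $n$ vertices, of $\min\{\phi(S):0<|S|\le(1+\eps)k\}$ to the SDP value.

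\begin{theorem}\label{thm:gap}
Let $1\le k\le n/3$ and $1/(2k)\le\eps\le1/2$.
\begin{enumerate}
\item The basic SDP has integrality gap $\Theta(\Gamma^*)$.
\item Fix a constant $C\ge1$. The strong SDP has integrality gap $\Theta(\Gamma^*)$ if $\delta\ge(\log n)^{-C}$, or $\delta\le n^{-1/C}$, or $\eps\le\delta$.
\item The strong SDP has integrality gap $\Omega\bigl(\Gamma^*/\sqrt{\log\log(9/\delta)}\bigr)$ if $\log(1/\delta)\le(\log n)^{0.49}$.
\end{enumerate}
\end{theorem}

Item 2 covers all parameters for which the ratio is polylogarithmic. Outside the cases in item 2, we do not determine the gap of the strong SDP up to a constant factor. Our third result shows, conditionally, that no other algorithm can improve the exponent of $1/\delta$.

\begin{theorem}\label{thm:hard}
Assume the Small Set Expansion Hypothesis of~\cite{RS} and that $\mathrm{NP}\not\subseteq\mathrm{BPTIME}(n^{O(\log\log n)})$. Then for all constants $\eta\in(0,1)$ and $C>0$, H-SSE has no randomized polynomial-time $O(\delta^{-1+\eta}\log^Cn)$ approximation, even if the output may have $\frac32\delta n$ vertices.
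\end{theorem}

\paragraph{Small Set Vertex Expansion.}
For a set $S$ of vertices in a graph $G$, let $\partial S$ consist of the vertices outside $S$ that have a neighbor in $S$. Let $\phi^V(S)=|\partial S|/|S|$, and let $\phi^V_{G,\delta}$ be its minimum over sets with $0<|S|\le\delta n$. The ratio for this problem in~\cite{LM} is the same as for H-SSE, and our improvement carries over.

\begin{theorem}\label{thm:ssve}
Given a graph $G$ on $n$ vertices, $\delta\in[1/n,1/2]$ and $\eps\in(0,1/2]$, one can find in randomized polynomial time, with high probability, a nonempty set $S$ with $|S|\le(1+\eps)\delta n$ and
\[
\phi^V(S)\le O_\eps\Bigl(\delta^{-1}\sqrt{\log n/\log\delta^{-1}}\Bigr)\cdot\phi^V_{G,\delta}.
\]
\end{theorem}

\noindent\textbf{Techniques.}
We keep the framework of orthogonal separators~\cite{CMM,BFK,LM} and change how they are generated. The separators of~\cite{LM} combine many independent cuts, each obtained from the structure theorem of Arora, Rao and Vazirani~\cite{ARV}. We do not use that theorem. For vectors $y_u$ that satisfy the $\ell_2^2$ triangle inequalities and a Gaussian vector $g$, we replace the projection $\ip g{y_u}$ by
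\[
F_u(g)=\max_w\bigl(\ip g{y_w}-L\|y_u-y_w\|^2\bigr),\qquad L\approx\sqrt{\log n}.
\]
This is the classical Lipschitz envelope. Because the penalty is a metric, $F_u(g)$ is $L$-Lipschitz in $u$ for every $g$. We can therefore control all vertices of a hyperedge at once. Because the penalty is also a squared Euclidean distance, the maximizer is close to $y_u$. Hence $F_u(g)-\ip g{y_u}$ has a small gradient in $g$ and is sharply concentrated. The idea of applying measure concentration to the largest projection near a point comes from the chaining arguments of~\cite{ARV} and Lee~\cite{Lee}. The envelope makes chaining unnecessary.

Let $m=1/\delta$. We sample $\mathrm{poly}(m)$ centered copies of $F$ and let each vertex choose the largest, as Karger, Motwani and Sudan~\cite{KMS} do with projections. Before comparing, we add exponential shifts, following Miller, Peng and Xu~\cite{MPX}. A hyperedge of diameter $\rho$ is then cut by at most $2\sinh(K\rho)$ parts in expectation, where $K\approx\sqrt{\log n\log m}$. We keep each part with probability about $1/m$. However many parts a hyperedge meets, their union cuts it at most once. So the distortion is about
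\[
\max_{\rho>0}\frac{\min(m,\,2\sinh(K\rho))}{\rho}\approx\frac{mK}{\log m}.
\]
This yields a set of size at most $4k$. A second stage trims it to size $(1+\eps)k$. That stage pays only for hyperedges inside the set, so its cost is not multiplied by $1/\delta$.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains the relaxations and states our theorem on separators. We derive Theorem~\ref{thm:main} from it in Section~\ref{sec:algo} and construct the separators in Section~\ref{sec:gen}. Theorems~\ref{thm:ssve}, \ref{thm:gap} and~\ref{thm:hard} are proved in Appendices~\ref{sec:ssve}, \ref{sec:gap} and~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

\subsection{SDP Relaxations}

The SDP has a vector $\bar u$ for each $u\in V$. For $e\subseteq V$, write $\Delta(e)=\max_{u,v\in e}\|\bar u-\bar v\|^2$. The basic SDP minimizes $\sum_{e\in E}\Delta(e)$ subject to
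\begin{align}
&\textstyle\sum_{v\in V}\|\bar v\|^2=1,\label{eq:norm}\\
&\textstyle\sum_{v\in V}\max\bigl(0,\|\bar u\|^2-\|\bar u-\bar v\|^2\bigr)\le k\|\bar u\|^2&&\text{for all }u,\label{eq:spread}\\
&\|\bar u-\bar w\|^2\le\|\bar u-\bar v\|^2+\|\bar v-\bar w\|^2&&\text{for all }u,v,w,\label{eq:tri1}\\
&0\le\ip{\bar u}{\bar v}\le\|\bar u\|^2&&\text{for all }u,v.\label{eq:tri2}
\end{align}
Constraint~\eqref{eq:spread} is convex in the Gram matrix. The strong SDP replaces it with
\begin{equation}\label{eq:strong}
\textstyle\sum_{v\in V}\ip{\bar u}{\bar v}\le k\|\bar u\|^2\qquad\text{for all }u.
\end{equation}
This implies~\eqref{eq:spread}, since $\ip{\bar u}{\bar v}\ge0$ and $\|\bar u\|^2-\|\bar u-\bar v\|^2=2\ip{\bar u}{\bar v}-\|\bar v\|^2\le\ip{\bar u}{\bar v}$.

Both programs are relaxations. Given $S$ with $0<|S|\le k$, assign one common vector of squared length $1/|S|$ to the vertices of $S$, and $0$ to the others. This solution is feasible and has value $\phi(S)$. As is customary, we ignore numerical precision in solving the SDP and in sampling real random variables.

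We use the normalization of Chlamt\'a\v{c}, Makarychev and Makarychev~\cite{CMM} (see also~\cite[Section 4]{LM}). Given vectors satisfying~\eqref{eq:tri1} and~\eqref{eq:tri2}, let $V^+=\{u:\bar u\ne0\}$. One can compute in polynomial time unit vectors $x_u$, $u\in V^+$, such that
\[
\ip{x_u}{x_v}=\frac{\ip{\bar u}{\bar v}}{\max(\|\bar u\|^2,\|\bar v\|^2)}
\]
and $d(u,v)=\|x_u-x_v\|^2$ satisfies the triangle inequality. Diameters $\diam(e)$ and closed balls $B(u,\beta)\subseteq V^+$ refer to $d$.

\begin{lemma}\label{lem:norm}
The following hold.
\begin{enumerate}
\item For $e\subseteq V$, we have $\max_{u\in e}\|\bar u\|^2-\min_{u\in e}\|\bar u\|^2\le\Delta(e)$. For $e\subseteq V^+$, we have $\min_{u\in e}\|\bar u\|^2\cdot\diam(e)\le2\Delta(e)$.
\item If $u,v\in V^+$, $\beta\le1$ and $\|\bar u-\bar v\|^2\ge\beta\min(\|\bar u\|^2,\|\bar v\|^2)$, then $d(u,v)\ge\beta$.
\item If~\eqref{eq:spread} holds and $\beta<1/2$, then $|B(u,\beta)|\le k/(1-2\beta)$ for all $u\in V^+$.
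\end{enumerate}
\end{lemma}
\begin{proof}
Let $a\ge b$ be the two numbers $\|\bar u\|^2$ and $\|\bar v\|^2$. By~\eqref{eq:tri2}, $a-b\le\|\bar u-\bar v\|^2$. For $u,v\in V^+$,
\[
a\cdot d(u,v)=2a-2\ip{\bar u}{\bar v}=(a-b)+\|\bar u-\bar v\|^2 .
\]
Items 1 and 2 follow. If $d(u,v)\le\beta<1/2$, then $\|\bar u\|^2\ge\ip{\bar u}{\bar v}\ge a/2$, and so $\|\bar u-\bar v\|^2\le a\beta\le2\beta\|\bar u\|^2$. Thus $v$ contributes at least $(1-2\beta)\|\bar u\|^2$ to the sum in~\eqref{eq:spread}. This gives item 3.
\end{proof}

\subsection{Hypergraph Orthogonal Separators}

\begin{definition}[Louis and Makarychev~\cite{LM}]
Consider vectors $\bar u$, $u\in V$, of length at most 1 that satisfy~\eqref{eq:tri1} and~\eqref{eq:tri2}. A \emph{hypergraph $m$-orthogonal separator} with distortion $D$, probability scale $\alpha>0$ and threshold $\beta\in(0,1)$ is a random set $S\subseteq V$ such that
\begin{enumerate}
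\item $\Pr(u\in S)=\alpha\|\bar u\|^2$ for all $u$;
\item $\Pr(u,v\in S)\le\frac\alpha m\min(\|\bar u\|^2,\|\bar v\|^2)$ whenever $\|\bar u-\bar v\|^2\ge\beta\min(\|\bar u\|^2,\|\bar v\|^2)$;
\item $\Pr(S\text{ cuts }e)\le\alpha D\,\Delta(e)$ for all $e\subseteq V$.
\end{enumerate}
\end{definition}

The construction in~\cite{LM} has distortion $O(\beta^{-1}m\log m\log\log m\sqrt{\log n})$, and the lower bound proved there is $\Omega(m)$. Section~\ref{sec:gen} establishes the following bound. Corollary~\ref{cor:sep} shows that its dependence on $n$ and $m$ is optimal.

\begin{theorem}\label{thm:sep}
For any $n$ vectors as above, $m\ge2$ and $\beta\in(0,1)$, one can sample in time $\mathrm{poly}(n,m)$ a hypergraph $m$-orthogonal separator with threshold $\beta$, probability scale $\alpha=1/(2m)$ and distortion $O(\beta^{-1}\Gamma(n,m))$.
\end{theorem}

To pass from expectations to a single good sample, we use a simple fact.

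\begin{claim}\label{claim:sample}
Suppose that $0\le X\le n$, $Y\ge0$ and $\E Y\le\lambda\,\E X$. Then $\Pr(X>0\text{ and }Y\le2\lambda X)\ge\E X/(2n)$.
\end{claim}
\begin{proof}
The event $Y>2\lambda X$ contributes at most $\E X/2$ to $\E X$. So its complement contributes at least $\E X/2$.
\end{proof}

\section{Algorithm for Hypergraph Small Set Expansion}\label{sec:algo}

Fix a feasible solution of the basic SDP, and let $\sdp$ be its value. The first stage of the algorithm follows~\cite{BFK,LM}, but with parameters that do not depend on $\eps$.

\begin{lemma}\label{lem:first}
Let $S$ be a hypergraph $(n/k)$-orthogonal separator with threshold $1/2$, scale $\alpha$ and distortion $D$. Put $P=S$ if $|S|\le4k$, and $P=\varnothing$ otherwise. Then $\E|P|\ge\alpha/2$ and $\E|\Ecut P|\le\alpha D\cdot\sdp$.
\end{lemma}
\begin{proof}
Fix $u\in V^+$. By~\eqref{eq:spread}, at most $2k$ vertices $v$ have $\|\bar u-\bar v\|^2<\|\bar u\|^2/2$. Every other vertex $v$ has $\Pr(v\in S\mid u\in S)\le k/n$. By Markov's inequality, given $u\in S$, with probability at least $1/2$ at most $2k$ of these other vertices lie in $S$. Hence $\Pr(u\in P)\ge\alpha\|\bar u\|^2/2$, and we sum over $u$. The second bound holds because $\Ecut P\subseteq\Ecut S$.
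\end{proof}

The second stage repeatedly removes a piece of $P$. As in~\cite{ARV}, we distinguish between sets that contain a dense ball and sets that do not.

\begin{lemma}\label{lem:split}
Let $P\subseteq V^+$ have size $N\in(k,4k]$, and let $\gamma=1-k/N$. In expected polynomial time one can sample $A\subseteq P$ such that $\gamma N/200\le|A|\le N/2$ always, and for every $e\subseteq P$,
\[
\Pr(A\text{ cuts }e)\le O(\Gamma(k,50/\gamma))\diam(e).
\]
\end{lemma}
\begin{proof}
Let $\alpha=\gamma/100$. Suppose first that $|B(u,\gamma/8)\cap P|\ge\alpha N$ for some $u\in P$. By Lemma~\ref{lem:norm},
\[
|B(u,\gamma/4)|\le\frac{(1-\gamma)N}{1-\gamma/2}\le(1-\gamma/2)N.
\]
Choose $z\in[\gamma/8,\gamma/4]$ uniformly, and let $A$ be the smaller of $P\cap B(u,z)$ and $P\setminus B(u,z)$. Both sets have at least $\alpha N$ elements. By the triangle inequality, $A$ cuts $e$ with probability at most $8\diam(e)/\gamma$.

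Now suppose that there is no such $u$. Apply Theorem~\ref{thm:sep} to the unit vectors $x_u$, $u\in P$, with $m=50/\gamma$ and $\beta=\gamma/8$. The resulting set $A$ has probability scale $\alpha$. Thus
\[
\E|A|=\alpha N,\qquad \E|A|^2\le N(\alpha N\cdot\alpha+N\cdot2\alpha^2)=3\alpha^2N^2 .
\]
The Paley--Zygmund inequality gives $\Pr(|A|\ge\alpha N/2)\ge1/12$. Markov's inequality gives $\Pr(|A|>N/2)\le1/50$. So $A$ has the required size with probability at least $1/20$, and we resample until it does. The final set cuts $e$ with probability at most
$20\alpha\cdot O(\gamma^{-1}\Gamma(N,50/\gamma))\diam(e)=O(\Gamma(k,50/\gamma))\diam(e)$.
\end{proof}

\begin{lemma}\label{lem:trim}
Let $P\subseteq V^+$ and $|P|\le4k$. In expected polynomial time one can sample $Q\subseteq P$ such that $|P|/8\le|Q|\le(1+\eps)k$ always, and for every $e\subseteq P$,
\[
\Pr(Q\text{ cuts }e)\le O(\Gamma(k,1/\eps))\diam(e).
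\]
\end{lemma}
\begin{proof}
Let $P_0=P$. While $|P_j|>(1+\eps)k$, apply Lemma~\ref{lem:split} to $P_j$ and remove the resulting set $A_j$ to get $P_{j+1}$. Let $Q$ be the last set. Either $Q=P$, or the last step kept at least half of a set of size more than $k$. In both cases $|Q|\ge|P|/8$.

In each step that is executed, $\gamma_j=1-k/|P_j|$ lies in $[\eps/2,3/4]$. Moreover $1-\gamma_{j+1}\ge(1-\gamma_j)(1+\gamma_j/200)$, so $\gamma_{j+1}\le(1-1/800)\gamma_j$. Since $\Gamma(k,m)/\sqrt m$ increases with $m$, every execution satisfies
\[
\sum_j\Gamma(k,50/\gamma_j)\le\Gamma(k,100/\eps)\sum_j\sqrt{\frac{\eps}{2\gamma_j}}=O(\Gamma(k,1/\eps)).
\]
If $Q$ cuts $e$, consider the first step $j$ that removes a vertex of $e$. Then $e\subseteq P_j$ and $A_j$ cuts $e$. Lemma~\ref{lem:split} bounds the probability of this event given the earlier steps. Summing over $j$ and taking expectations finishes the proof.
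\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Solve the basic SDP. Sample $P$ as in Lemma~\ref{lem:first}, using Theorem~\ref{thm:sep}. Here $\alpha=\delta/2$ and $D=O(\Gamma(n,1/\delta))=O(\Gamma(k,1/\delta))$. Then sample $Q\subseteq P$ as in Lemma~\ref{lem:trim}. We have $|Q|\le(1+\eps)k$ and $\E|Q|\ge\alpha/16$.

A hyperedge cut by $Q$ is either cut by $P$ or contained in $P$. For $e\subseteq V^+$, Lemma~\ref{lem:norm} gives
\[
\Pr(e\subseteq P)\diam(e)\le\alpha\min_{u\in e}\|\bar u\|^2\diam(e)\le2\alpha\Delta(e).
\]
Therefore
\[
\E|\Ecut Q|\le\alpha D\cdot\sdp+O(\Gamma(k,1/\eps))\cdot2\alpha\cdot\sdp\le O(\Gamma^*)\cdot\sdp\cdot\,\E|Q|.
\]
By Claim~\ref{claim:sample}, with probability at least $\delta/(64n)$ the set $Q$ is nonempty and $|\Ecut Q|/|Q|\le O(\Gamma^*)\cdot\sdp$. Since $|Q|\le3n/4$, we have $\phi(Q)\le3|\Ecut Q|/|Q|$. We draw $O(n^2/\delta)$ independent samples and return the best nonempty one. With probability $1-\exp(-\Omega(n))$, its expansion is at most $O(\Gamma^*)\cdot\sdp\le O(\Gamma^*)\cdot\phi^*_{H,\delta}$.
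\end{proof}

\section{Generating Hypergraph Orthogonal Separators}\label{sec:gen}

We first construct a random function that is always Lipschitz and is close to a Gaussian projection. From it we build a random partition, and from the partition a separator.

\begin{lemma}\label{lem:env}
Let $y_u\in\R^n$, $u\in V$, be $n$ vectors whose squared distances satisfy the triangle inequality, and let $L>0$. Let $g,g'$ be independent standard Gaussian vectors. Define
\[
F_u(g)=\max_{w\in V}\bigl(\ip g{y_w}-L\|y_u-y_w\|^2\bigr),\qquad
X_u=\frac{F_u(g)-F_u(g')}{\sqrt2},\qquad
\xi_u=\frac{\ip{g-g'}{y_u}}{\sqrt2}.
\]
Then:
\begin{enumerate}
\item $|X_u-X_v|\le\sqrt2L\|y_u-y_v\|^2$ for all $u,v$ and all outcomes;
\item $\E\exp\bigl(\tau(X_u-\xi_u)\bigr)\le\exp(8\tau^2\log n/L^2)$ for all $u$ and $|\tau|\le L/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the triangle inequality, replacing $u$ with $v$ changes each term of the maximum by at most $L\|y_u-y_v\|^2$. This proves item 1.

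For item 2, let $M(g)$ be the maximum of $|\ip g{y_v-y_w}|/\|y_v-y_w\|$ over pairs with $y_v\ne y_w$, and let $M=0$ if there are no such pairs. A standard normal variable $\zeta$ has $\E\exp(\zeta^2/4)=\sqrt2$. Hence $\E\exp(M^2/4)\le n^2$. By Jensen's inequality,
\begin{equation}\label{eq:M}
\E\exp(\theta M^2)\le n^{8\theta}\qquad\text{for }0\le\theta\le1/4 .
\end{equation}
Consider the piecewise linear function
\[
h(g)=F_u(g)-\ip g{y_u}=\max_w\bigl(\ip g{y_w-y_u}-L\|y_w-y_u\|^2\bigr).
\]
Almost everywhere, $\nabla h(g)=y_w-y_u$ for a maximizer $w$. The term $w=u$ equals zero, so a maximizer satisfies
\[
L\|y_w-y_u\|^2\le\ip g{y_w-y_u}\le M(g)\|y_w-y_u\|.
\]
Thus $\|\nabla h(g)\|\le M(g)/L$.

We now use the rotation argument of Maurey and Pisier~\cite{Pisier}. Let $g_t=g\sin t+g'\cos t$. For each $t$, the vector $g_t$ and its derivative $\dot g_t$ are independent standard Gaussians. Almost surely, $h(g)-h(g')=\int_0^{\pi/2}\ip{\nabla h(g_t)}{\dot g_t}\,dt$. Since $X_u-\xi_u=(h(g)-h(g'))/\sqrt2$, Jensen's inequality gives
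\begin{align*}
\E\exp\bigl(\tau(X_u-\xi_u)\bigr)
&\le\E\exp\Bigl(\frac{\pi\tau}{2\sqrt2}\ip{\nabla h(g)}{g'}\Bigr)\\
&=\E\exp\Bigl(\frac{\pi^2\tau^2}{16}\|\nabla h(g)\|^2\Bigr)
\le\E\exp\Bigl(\frac{\tau^2M^2}{L^2}\Bigr).
\end{align*}
Apply~\eqref{eq:M} with $\theta=\tau^2/L^2$.
\end{proof}

\begin{theorem}\label{thm:part}
Let $x_u$, $u\in V$, be $n$ vectors such that $d(u,v)=\|x_u-x_v\|^2$ satisfies the triangle inequality. Let $m\ge2$ and $\beta>0$. In time $\mathrm{poly}(n,m)$ one can sample a partition of $V$ with the following properties, where
\[
K=O\bigl(\beta^{-1}\sqrt{\log m\cdot\log(nm)}\bigr).
\]
\begin{enumerate}
\item If $d(u,v)\ge\beta$, then $u$ and $v$ lie in the same part with probability at most $1/m$.
\item Every nonempty $e\subseteq V$ lies inside one part with probability at least $\exp(-K\diam(e))$. The expected number of parts that cut $e$ is at most $2\sinh(K\diam(e))$.
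\end{enumerate}
\end{theorem}
\begin{proof}
The Gaussian kernel is positive semidefinite, so there are unit vectors $y_u\in\R^n$ with $\ip{y_u}{y_v}=\exp(-d(u,v)/\beta)$. Then $\|y_u-y_v\|^2=2-2\exp(-d(u,v)/\beta)$. This is an increasing concave function of $d(u,v)$ that vanishes at $0$, so it satisfies the triangle inequality. It is at most $2d(u,v)/\beta$.

Let $T_0$ be a sufficiently large absolute constant. The algorithm is as follows.
\begin{enumerate}
\item Set $T=\max(T_0,\lceil(9m)^4\rceil)$, $s=\sqrt{2\log T}$, $\lambda=300s$ and $L=1200\sqrt{\log(nT)}$.
\item Sample $T$ independent copies $(X^i,\xi^i)$ of the functions from Lemma~\ref{lem:env} for the vectors $y_u$.
\item Sample independent exponential variables $Z_1,\dots,Z_T$ of rate $\lambda$, and put $Y^i_u=X^i_u+Z_i$.
\item Give each vertex $u$ the label $i$ that maximizes $Y^i_u$. Output the partition by labels.
\end{enumerate}
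Ties occur with probability zero.

\medskip\noindent\textbf{Property 1.}
The parameters satisfy $\lambda\le L/2$, $\exp(-\lambda s/200)=T^{-3}$ and $8\lambda^2\log n/L^2\le\log T$. Lemma~\ref{lem:env} with $\tau=\pm\lambda$ gives $\Pr(|X^i_u-\xi^i_u|>s/200)\le2T^{-2}$. Also, $\Pr(Z_i>s/200)=T^{-3}$. So, except with probability $6/T$,
\begin{equation}\label{eq:close}
|Y^i_w-\xi^i_w|\le s/100\qquad\text{for all }i\le T\text{ and }w\in\{u,v\}.
\end{equation}
For a fixed $w$, the variables $\xi^i_w$ are independent standard normals. Each exceeds $0.99s$ with probability $\Omega(T^{-0.9801}/s)$, which is at least $T^{-0.99}$ since $T\ge T_0$. So, except with probability $2\exp(-T^{0.01})\le2/T$,
\begin{equation}\label{eq:large}
\max_i\xi^i_w\ge0.99s\qquad\text{for }w\in\{u,v\}.
\end{equation}
Suppose that~\eqref{eq:close} and~\eqref{eq:large} hold and that $u$ and $v$ both get label $i$. Then $\xi^i_u\ge0.97s$ and $\xi^i_v\ge0.97s$. Since $d(u,v)\ge\beta$, the centered Gaussian $\xi^i_u+\xi^i_v$ has variance $\|y_u+y_v\|^2\le3$. The probability that it is at least $1.94s$ for some $i$ is at most
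\[
T\exp(-1.94^2s^2/6)\le T^{-1/4}.
\]
In total, $u$ and $v$ get the same label with probability at most $8/T+T^{-1/4}\le9T^{-1/4}\le1/m$.

\medskip\noindent\textbf{Property 2.}
Let $K=4\sqrt2\lambda L/\beta$ and $b=K\diam(e)/\lambda$. Fix $u\in e$. By Lemma~\ref{lem:env}, $|Y^j_v-Y^j_u|\le b/2$ for all $v\in e$ and all $j$.

Fix $i$, condition on all random variables except $Z_i$, and let $z=\max_{j\ne i}Y^j_u-X^i_u$. Up to events of probability zero:
\begin{itemize}
\item $u$ gets label $i$ exactly when $Z_i>z$;
\item if $Z_i>z+b$, then all vertices of $e$ get label $i$;
\item if some vertex of $e$ gets label $i$, then $Z_i>z-b$.
\end{itemize}
The function $z\mapsto\Pr(Z_i>z)=\min(1,\exp(-\lambda z))$ changes by a factor of at most $\exp(\lambda b)$ when $z$ moves by $b$. Let $p_i$ be the unconditional probability that $u$ gets label $i$. We obtain
\[
\Pr(\text{all of $e$ gets label }i)\ge\exp(-\lambda b)\,p_i,\qquad
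\Pr(\text{some vertex of $e$ gets label }i)\le\exp(\lambda b)\,p_i .
\]
Hence part $i$ cuts $e$ with probability at most $2\sinh(\lambda b)\,p_i$. Both claims follow by summing over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Apply Theorem~\ref{thm:part} to the normalized vectors $x_u$, $u\in V^+$, with parameters $2m$ and $\beta$. Keep each part independently with probability $\alpha=1/(2m)$, and let $A$ be the union of the parts kept. Choose $z\in(0,1)$ uniformly and output
\[
S=\{u\in A:\|\bar u\|^2\ge z\}.
\]

\noindent\textbf{Property 1} holds because $\Pr(u\in A)=\alpha$ for $u\in V^+$, and $z$ is independent of $A$.

\smallskip\noindent\textbf{Property 2.}
We may assume that $u,v\in V^+$. By Lemma~\ref{lem:norm}, $d(u,v)\ge\beta$. Hence $\Pr(u,v\in A)\le\alpha/(2m)+\alpha^2=\alpha/m$. Independently, both vertices pass the threshold $z$ with probability $\min(\|\bar u\|^2,\|\bar v\|^2)$.

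\smallskip\noindent\textbf{Property 3.}
For $q\ge2$ and $a\ge0$, we have
\begin{equation}\label{eq:sinh}
\min(q,2\sinh a)\le\frac{q\,a}{\log q}.
\end{equation}
This is clear if $a\ge\log q$. Otherwise it follows from the convexity of $\sinh$ on $[0,\log q]$. Taking $q=2m$, we get for $e\subseteq V^+$ that
\[
\Pr(A\text{ cuts }e)\le\alpha\min\bigl(2m,\,2\sinh(K\diam(e))\bigr)\le\frac{K\diam(e)}{\log(2m)}.
\]
If $S$ cuts a set $e\subseteq V$, there are two possibilities. Either $z$ lies between the smallest and the largest squared length in $e$, or $z\le\min_{u\in e}\|\bar u\|^2$ and $A$ cuts $e$. By item 1 of Lemma~\ref{lem:norm},
\[
\Pr(S\text{ cuts }e)\le\Bigl(1+\frac{2K}{\log(2m)}\Bigr)\Delta(e)=\alpha\cdot O(\beta^{-1}\Gamma(n,m))\,\Delta(e).\qedhere
\]
\end{proof}

\begin{remark}
Suppose that all hyperedges have at most $r$ vertices, where $2\le r\le1/\delta$. Then $\Pr(A\text{ cuts }e)\le\alpha r$, so we may use~\eqref{eq:sinh} with $q=r$. For fixed $\eps$, the same algorithm has ratio $O\bigl(\frac r{\log r}\sqrt{\log n\log\delta^{-1}}\bigr)$. For $r=2$, this is the bound of~\cite{BFK}.
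\end{remark}

\appendix

\section{Algorithm for Small Set Vertex Expansion}\label{sec:ssve}

We prove Theorem~\ref{thm:ssve} directly from Theorem~\ref{thm:part}. Let $G=(V,E)$ and $m=1/\delta$. On the ground set $W=V\cup E$, define a hyperedge $e_v=\{v\}\cup\{f\in E:v\in f\}$ for each $v\in V$. We need two observations.
\begin{itemize}
\item For $S\subseteq V$, the set $S\cup\{f\in E:f\cap S\ne\varnothing\}$ cuts $e_v$ exactly when $v\in\partial S$.
\item For $P\subseteq W$, let $I(P)=\{v\in V:e_v\subseteq P\}$. If $v\in\partial I(P)$, then $P$ cuts $e_v$.
\end{itemize}
We solve the SDP that has a vector for each element of $W$ and minimizes $\sum_v\Delta(e_v)$. Constraints~\eqref{eq:tri1} and~\eqref{eq:tri2} range over $W$, while~\eqref{eq:norm} and~\eqref{eq:spread} involve only $V$. By the first observation, its value $\sigma$ is at most $\phi^V_{G,\delta}$. Item 3 of Lemma~\ref{lem:norm} now bounds $|B(u,\beta)\cap V|$ for $u\in V$ with $\bar u\ne0$.

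Let $K=O_\eps(\sqrt{\log m\log n})$ be the number from Theorem~\ref{thm:part} for $|W|$ points, with $8m^2/\eps$ in place of $m$ and with $\beta=\eps/8$. Put $\rho=\min\bigl(1/2,(\log m)/(2K)\bigr)$. It suffices to find a set of vertex expansion $O(m\sigma/\rho)$. If $\sigma>\rho/6$, any $k$ vertices will do, since their vertex expansion is at most $m$. So assume that $\sigma\le\rho/6$.

\medskip\noindent\textbf{Choosing a level set.}
For $z>0$, let $U=\{w\in W:\|\bar w\|^2\ge z\}$ and $N=|U\cap V|$. Define $\ell_v=\diam(e_v)$ if $e_v\subseteq U$, $\ell_v=1$ if $U$ cuts $e_v$, and $\ell_v=0$ otherwise. We have $\int_0^\infty N\,dz=1$, and Lemma~\ref{lem:norm} gives $\int_0^\infty\ell_v\,dz\le3\Delta(e_v)$. By trying all level sets, we find one with $N>0$ and $\sum_v\ell_v\le3\sigma N$.

Call $v$ \emph{long} if $\ell_v>\rho$, and \emph{short} otherwise. The number of long vertices is at most $R=3\sigma N/\rho\le N/2$. If $v$ is short, then $e_v$ is contained in $U$ or disjoint from it.

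\medskip\noindent\textbf{Partitioning.}
Partition $U$ by Theorem~\ref{thm:part} with the parameters above. Call a part $P$ \emph{small} if $|P\cap V|\le(1+\eps)k$. Let $X$ be the sum of $|I(P)|$ over small parts. Let $Y$ be the number of pairs $(P,v)$ such that $v$ is short and the part $P$ cuts $e_v$.

Consider a short vertex $v\in U\cap V$; there are at least $N/2$ of them. The ball $B(v,\eps/8)$ contains at most $k/(1-\eps/4)\le(1+\eps/2)k$ elements of $V$. The expected number of other elements of $V$ in the part of $v$ is at most $\eps k/(8m)$. So this part is small except with probability $1/(4m)$. It contains $e_v$ with probability at least $\exp(-K\rho)\ge m^{-1/2}$. Hence
\[
\E X\ge\frac N2\Bigl(\frac1{\sqrt m}-\frac1{4m}\Bigr)\ge\frac N{4\sqrt m}.
\]
By convexity, $2\sinh(K\ell_v)\le\sqrt m\,\ell_v/\rho$ for short $v$. Thus $\E Y\le\sqrt mR$, and $\E(Y+R)\le(8mR/N)\,\E X$. By Claim~\ref{claim:sample}, among polynomially many partitions we find, with high probability, one with $X>0$ and $(Y+R)/X\le16mR/N$.

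\medskip\noindent\textbf{Merging.}
Start with the nonempty sets $I(P)$ for small parts $P$. While two of the sets have size at most $k/2$, merge them. We end with at most $1+2X/k$ disjoint sets. Each has size at most $(1+\eps)k$, and their total size is $X$. By the second observation, short vertices contribute at most $Y$ to the total size of their boundaries. Long vertices contribute at most $R$ to each boundary. So one of the sets has vertex expansion at most
\[
\frac{Y+R(1+2X/k)}X\le\frac{16mR}N+\frac{2R}k\le\frac{18mR}N=\frac{54m\sigma}\rho .
\]
This proves Theorem~\ref{thm:ssve}.\qed

\section{SDP Integrality Gap}\label{sec:gap}

The upper bounds in Theorem~\ref{thm:gap} were proved in Section~\ref{sec:algo}. For the lower bounds, our hyperedges are balls in a space with concentration of measure. This extends the hypercube example of Feige, Hajiaghayi and Lee~\cite{FHL} for vertex separators.

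\begin{definition}
Let $m\ge2$, and let $\G$ be a finite abelian group with uniform probability measure $\mu$. Unit vectors $x_a$, $a\in\G$, form an \emph{$(m,\rho)$-configuration} if
\begin{itemize}
\item $\ip{x_a}{x_b}$ is nonnegative and depends only on $a-b$;
\item $d(a,b)=\|x_a-x_b\|^2$ satisfies the triangle inequality;
\item every two subsets of $\G$ of measure at least $1/(4m)$ are at distance at most $\rho$.
\end{itemize}
We write $\kappa=\E_b\ip{x_a}{x_b}$ and $\kappa'=\Pr_b(d(a,b)<1)$. These numbers do not depend on $a$.
\end{definition}

\begin{lemma}\label{lem:balls}
In an $(m,\rho)$-configuration, let $c(A)$ be the fraction of $a\in\G$ such that $A$ cuts $B(a,\rho)$. If $\mu(A)\le1-1/(4m)$, then $c(A)\ge\frac12\min(1,m\mu(A))$.
\end{lemma}
\begin{proof}
Let $p=1/(4m)$, and suppose first that $\mu(A)\ge p$. The centers of the balls that miss $A$ are at distance more than $\rho$ from $A$, so they have measure less than $p$. The same holds for $\G\setminus A$. Hence $c(A)\ge1-2p\ge1/2$.

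Now suppose that $0<\mu(A)<p$. Let $A'$ be the union of $J=\lceil2p/\mu(A)\rceil\le3p/\mu(A)$ independent random translates of $A$. Then $\E\mu(A')\ge1-\exp(-2p)\ge p$, and always $\mu(A')\le3p\le1-p$. So some outcome has $c(A')\ge1/2$. A ball cut by $A'$ is cut by one of the translates. Therefore $c(A)\ge1/(2J)\ge m\mu(A)/2$.
\end{proof}

\begin{lemma}\label{lem:inst}
Let $1\le k\le n/3$, and consider an $(m,\rho)$-configuration on $\G$.
\begin{enumerate}
\item[(a)] Suppose that $m=1/\delta$ and $|\G|\le n$. If $\kappa'\le\delta/2$, the basic SDP has gap at least $m/(16\rho)$. If $\kappa\le\delta/2$, so does the strong SDP. These bounds hold even against all sets of size at most $\min(4k,n/2)$.
\item[(b)] Suppose that $m=1/\eps$, $1/(2k)\le\eps\le1/32$, $|\G|\le k$ and $\kappa\le1/4$. Then both SDPs have gap at least $m/(32\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $U\subseteq V$ of size $N$, where $N=n$ in (a) and $N=\lceil(1+2\eps)k\rceil\le(1+4\eps)k$ in (b). Split $U$ into nonempty blocks $U_a$, $a\in\G$, each of size at most $2N/|\G|$. In (b), $V\setminus U$ is one more block. The hypergraph has $n^2$ copies of each block as hyperedges. It also has the hyperedge $\bigcup_{b\in B(a,\rho)}U_b$ for each $a\in\G$.

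A set that cuts a block has expansion at least $n\ge|\G|$, which exceeds the lower bounds below. So we only consider unions of blocks. In (b), the block $V\setminus U$ has more than $(1+\eps)k$ elements and cannot be used. Thus $S=\bigcup_{a\in A}U_a$ for some $A\subseteq\G$, and
\[
|\Ecut S|=|\G|\,c(A),\qquad\mu(A)\ge\frac{|S|}{2N},\qquad1-\mu(A)\ge\frac{N-|S|}{2N}.
\]

(a) If $|S|\le\min(4k,n/2)$, then $1-\mu(A)\ge1/4$. Lemma~\ref{lem:balls} gives
\[
\phi(S)\ge\frac{|\G|}2\min\Bigl(\frac1{|S|},\frac1{2k}\Bigr)\ge\frac{|\G|}{8k}.
\]
Set $\bar u=x_a/\sqrt n$ for $u\in U_a$. The left sides of~\eqref{eq:spread} and~\eqref{eq:strong} are at most $2n\kappa'\|\bar u\|^2$ and $2n\kappa\|\bar u\|^2$, respectively. So the solution is feasible for the SDP in question. Its value is at most $2\rho|\G|/n$.

(b) If $|S|\le(1+\eps)k$, then $N-|S|\ge\eps k\ge\eps N/2$, so $1-\mu(A)\ge1/(4m)$. Lemma~\ref{lem:balls} gives $\phi(S)\ge|\G|/(2N)$. Set
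\[
\bar u=N^{-1/2}\bigl(\sqrt{1-8\eps},\ \sqrt{8\eps}\,x_a\bigr)\ \text{ for }u\in U_a,\qquad\bar u=0\ \text{ for }u\notin U.
\]
Constraints~\eqref{eq:norm}, \eqref{eq:tri1} and~\eqref{eq:tri2} hold. Constraint~\eqref{eq:strong} holds because $N(1-8\eps+16\eps\kappa)\le N(1-4\eps)\le k$. The value of this solution is at most $16\eps\rho|\G|/N$.
\end{proof}

We give two configurations. The first is the hypercube.

\begin{lemma}\label{lem:cube}
For all integers $h,t\ge1$ and all $m\ge2$, there is an $(m,\rho)$-configuration with $|\G|=2^h$ and
\[
\rho=\min\bigl(2,\ 8t\sqrt{2\log(4m)/h}\bigr),\qquad\kappa\le(t/h)^t,\qquad\kappa'\le2\exp(-h/4).
\]
\end{lemma}
\begin{proof}
Let $\G=\{\pm1\}^h$, with coordinatewise multiplication, and let $x_a=a^{\otimes2t}/h^t$. Then $\ip{x_a}{x_b}=(\ip ab/h)^{2t}\ge0$. All coordinates of $x_a$ are $\pm h^{-t}$, so $d$ satisfies the triangle inequality. If $a$ and $b$ differ in $j$ places, then $d(a,b)=2-2(1-2j/h)^{2t}\le\min(2,8tj/h)$.

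Apply McDiarmid's inequality to the Hamming distance from a set. It shows that two sets of measure at least $1/(4m)$ are within Hamming distance $\sqrt{2h\log(4m)}$. This gives $\rho$. Comparison with Gaussian moments gives $\kappa\le(2t-1)!!/h^t\le(t/h)^t$. Finally, $d(a,b)<1$ implies $|\ip ab|>h/\sqrt2$, and Hoeffding's inequality bounds $\kappa'$.
\end{proof}

The second configuration is a product of flat tori. Such tori were used by Khot and Naor~\cite{KN} to prove nonembeddability results. We need three known facts. Below, $c>0$ denotes absolute constants.
\begin{itemize}
\item (Conway and Thompson; see~\cite{MH}.) For every $\ell$, there is a self-dual lattice in $\R^\ell$ whose nonzero vectors have length at least $c\sqrt\ell$.
\item (Banaszczyk~\cite{Ban}.) The covering radius of a lattice in $\R^\ell$, times the length of a shortest nonzero dual vector, is at most $\ell/2$.
\item (Gromov and Milman~\cite{GM}.) Consider a closed connected Riemannian manifold with first nonzero Laplace eigenvalue $\lambda$. A 1-Lipschitz function deviates from its median by more than $z$ on an $O(\exp(-cz\sqrt\lambda))$ fraction of the volume.
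\end{itemize}

\begin{lemma}\label{lem:torus}
Let $m\ge2$ and $\ell=\lceil\log_2(4m)\rceil$, and let $s\ge\ell$ be an integer. There is an $(m,O(1/\sqrt s))$-configuration with $\log|\G|=O(s\ell\log\ell)$ and $\kappa\le2^{-\ell}$.
\end{lemma}
\begin{proof}
Let $\Lambda\subset\R^\ell$ be a self-dual lattice whose shortest nonzero vector has length $8r\ge c\sqrt\ell$, and let $\T=\R^\ell/\Lambda$. By Banaszczyk's bound, for some integer $q=O(\ell)$, every point of $\T$ is within distance $r/\ell$ of the subgroup $\G_0=(q^{-1}\Lambda)/\Lambda$. This subgroup has $q^\ell$ elements. Rounding a uniform point of $\T$ to the nearest point of $\G_0$ gives a uniform point of $\G_0$.

For $a\in\G_0$, let $y_a\in L^2(\T)$ be the indicator function of the Euclidean ball of radius $r$ around $a$, scaled to have norm 1. Then $d_0(a,b)=\|y_a-y_b\|^2$ is the volume of the symmetric difference of two balls, divided by the volume of one ball. So $d_0$ satisfies the triangle inequality. If $\omega_\ell$ is the volume of the unit ball in $\R^\ell$, then
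\[
d_0(a,b)\le\frac{2\omega_{\ell-1}}{r\,\omega_\ell}\operatorname{dist}_\T(a,b)\le\frac{2\sqrt\ell}r\operatorname{dist}_\T(a,b).
\]
An open ball of radius $4r$ embeds in $\T$, so a ball of radius $2r$ occupies at most a $2^{-\ell}$ fraction of $\T$. By the rounding above, any ball of radius $r$ contains at most a $2^{-\ell}$ fraction of $\G_0$. It follows that $\E_b\ip{y_a}{y_b}\le2^{-\ell}$.

Let $f:\G_0\to\R$ be 1-Lipschitz with respect to $d_0$. Extend it to $\T$ with Euclidean Lipschitz constant $2\sqrt\ell/r=O(1)$. Rounding to $\G_0$ changes its value by at most $2/\sqrt\ell$. The first nonzero eigenvalue of $\T$ is $4\pi^2(8r)^2=\Omega(\ell)$. By the Gromov--Milman bound, $\sqrt\ell\,(f-\E f)$ has exponential tails on $\G_0$, with absolute constants. Equivalently,
\begin{equation}\label{eq:subexp}
\E\exp(\tau(f-\E f))\le\exp(O(\tau^2/\ell))\qquad\text{for }|\tau|\le c\sqrt\ell .
\end{equation}

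Now let $\G=\G_0^s$ and $x_a=s^{-1/2}(y_{a_1},\dots,y_{a_s})$. Then $\kappa\le2^{-\ell}$ and $d(a,b)=\frac1s\sum_id_0(a_i,b_i)$. Let $F$ be 1-Lipschitz on $\G$, and reveal the coordinates one at a time. Given the earlier coordinates, each martingale difference of $F$ is a centered $(1/s)$-Lipschitz function on $\G_0$. So~\eqref{eq:subexp} gives
\[
\E\exp(\tau(F-\E F))\le\exp\bigl(O(\tau^2/(s\ell))\bigr)\qquad\text{for }|\tau|\le cs\sqrt\ell .
\]
Since $s\ge\ell$, we may take $\tau=\pm c\ell\sqrt s$. For a large constant $C_0$, we get $\Pr(|F-\E F|>C_0/\sqrt s)<2^{-\ell}\le1/(4m)$. Hence every set of measure at least $1/(4m)$ contains a point where $|F-\E F|\le C_0/\sqrt s$. Taking $F=d(\cdot,A)$, we see that two such sets $A$ and $A'$ are within distance $2C_0/\sqrt s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We treat the two terms of $\Gamma^*$ separately.

\smallskip\noindent\textbf{The term $\Gamma(k,1/\eps)$.}
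If $\eps>1/32$, this term is $O(\Gamma(k,1/\delta))$ and can be ignored. Otherwise $k\ge16$. Use Lemma~\ref{lem:cube} with $m=1/\eps$, $h=\lfloor\log_2k\rfloor\ge4$ and $t=1$. By Lemma~\ref{lem:inst}(b), both SDPs have gap $\Omega(\Gamma(k,1/\eps))$.

\smallskip\noindent\textbf{The term $\Gamma(k,1/\delta)$.}
Let $m=1/\delta$. Recall the example from~\cite{LM}: a single hyperedge $V$, with orthogonal vectors of squared length $1/n$. It has value $2/n$ in both SDPs, while every set of size at most $\min(4k,n/2)$ has expansion at least $1/(4k)$. So the gap is at least $m/8$. This is $\Omega(\Gamma(k,m))$ if $n$ is bounded or $\delta\le n^{-\Omega(1)}$.

We may therefore assume that $n$ is large and $\delta\ge n^{-1/4}$. Let $h=\lfloor\log_2n\rfloor$. We apply Lemma~\ref{lem:inst}(a) in three ways.
\begin{itemize}
\item Lemma~\ref{lem:cube} with $t=1$ has $\kappa'\le2\exp(-h/4)\le\delta/2$. So the basic SDP has gap $\Omega(m\sqrt{\log n/\log m})=\Omega(\Gamma(k,m))$.
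\item If $\delta\ge(\log n)^{-C}$, then Lemma~\ref{lem:cube} with $t=\lceil C\rceil+1$ has $\kappa\le\delta/2$. So the strong SDP has gap $\Omega_C(\Gamma(k,m))$.
\item If $\log m\le(\log n)^{0.49}$, then in Lemma~\ref{lem:torus} we can choose $s=\Theta(\log n/(\ell\log\ell))$ with $s\ge\ell$ and $|\G|\le n$. So the strong SDP has gap $\Omega(m\sqrt s)=\Omega(\Gamma(k,m)/\sqrt{\log\ell})$.
\end{itemize}
Only the case $\eps\le\delta$ of item 2 remains. If $\eps\le1/32$, then $\Gamma^*=O(\Gamma(k,1/\eps))$ and the first part of the proof applies. Otherwise $\delta>1/32$, which is covered by the second bullet.
\end{proof}

\begin{corollary}\label{cor:sep}
For all $8\le m\le n$, there are $n$ vectors for which every hypergraph $m$-orthogonal separator with threshold $1/2$ has distortion $\Omega(\Gamma(n,m))$, whatever its probability scale.
\end{corollary}
\begin{proof}
Let $k=n/m$. Take the hypergraph and the basic SDP solution used above for the term $\Gamma(k,1/\delta)$. Neither that construction nor Lemma~\ref{lem:first} needs $k$ to be an integer. By Lemma~\ref{lem:first}, a separator with distortion $D$ yields a nonempty set of size at most $4k\le n/2$ and expansion at most $2D\cdot\sdp$. Hence $D=\Omega(\Gamma(k,m))=\Omega(\Gamma(n,m))$.
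\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

We prove Theorem~\ref{thm:hard} by taking tensor powers of the instances from the following result. Tensor powers were used to amplify gaps in bipartite expansion by Chuzhoy, Makarychev, Vijayaraghavan and Zhou~\cite{CMVZ}.

\begin{theorem}[Manurangsi~\cite{Man}]
Assume the Small Set Expansion Hypothesis, and let $\gamma>0$. Given a bipartite graph with sides $U_1,U_2$ of size $N$, it is NP-hard to distinguish between the following cases.
\begin{itemize}
\item Yes: the graph contains a complete bipartite subgraph with $(1/2-\gamma)N$ vertices on each side.
\item No: it contains no complete bipartite subgraph with $\gamma N$ vertices on each side.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\theta=1/j$ for a large integer $j=j(\eta)$, and let $\gamma=\theta^{1/\theta}$. We may assume that $N$ is large. Form a family $\mathcal F$ of $jN$ subsets of $U_1$. It has $N$ copies of $U_1$ and, for each $w\in U_2$, $j-1$ copies of the set of non-neighbors of $w$. For $A\subseteq U_1^t$, let $\mu(A)=|A|/N^t$. Let $\nu_t(A)$ be the fraction of the products $e_1\times\dots\times e_t$, with $e_i\in\mathcal F$, that meet $A$. Put $a=\lceil(1/2-\theta)N\rceil/N\le1/2$.

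In the Yes case, some $A^*\subseteq U_1$ has $\mu(A^*)=a$ and $\nu_1(A^*)\le1/2+2\theta$. Its $t$-th power has measure $a^t$ and meets at most a $(1/2+2\theta)^t$ fraction of the products.

In the No case, we claim that
\begin{equation}\label{eq:tensor}
\nu_t(A)\ge(1-\theta)^t\mu(A)^\theta\qquad\text{for all }A\subseteq U_1^t .
\end{equation}
First let $t=1$. If $\mu(A)\ge\gamma$, then $\nu_1(A)\ge1-\gamma\ge1-\theta$. If $0<\mu(A)<\gamma$, the copies of $U_1$ give $\nu_1(A)\ge\theta=\gamma^\theta$. This proves~\eqref{eq:tensor} for $t=1$. Consequently, for every $f:U_1\to[0,\infty)$, Minkowski's inequality in $L^{1/\theta}(\mu)$ gives
\[
\E_{e\in\mathcal F}\max_{v\in e}f(v)=\int_0^\infty\nu_1(\{f>z\})\,dz
\ge(1-\theta)\int_0^\infty\|\mathbf 1_{f>z}\|_{1/\theta}\,dz\ge(1-\theta)\|f\|_{1/\theta},
\]
where an empty maximum is $0$. For $t>1$, let $A_v\subseteq U_1^{t-1}$ be the slice of $A$ with first coordinate $v$. By induction,
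\[
\nu_t(A)\ge\E_{e\in\mathcal F}\max_{v\in e}\nu_{t-1}(A_v)\ge(1-\theta)^t\bigl(\E_v\,\mu(A_v)\bigr)^\theta .
\]
This is~\eqref{eq:tensor}.

We now define $H=(V,E)$. Its vertices are $U_1^t$ together with $N^t$ dummy vertices. Each product $e_1\times\dots\times e_t$, together with all dummy vertices, is a hyperedge. Thus $n=2N^t$. Let $k=(aN)^t$, so that $\delta=a^t/2$.

In the Yes case, $\phi^*_{H,\delta}\le|E|(1/2+2\theta)^t/k$. In the No case, consider a nonempty set $S$ with $|S|\le3k/2<N^t$. It misses a dummy vertex, so it cuts every hyperedge that it meets. If it contains a dummy vertex, it meets all hyperedges. Otherwise~\eqref{eq:tensor} applies. In both cases,
\[
\phi(S)\ge\frac{|E|(1-\theta)^t(|S|/N^t)^\theta}{|S|}\ge\frac{|E|(1-\theta)^ta^{\theta t}}{2k}.
\]
The ratio between the two cases is at least $b^t/2$, where $b=(1-\theta)a^\theta/(1/2+2\theta)$. As $\theta\to0$, we have $a\to1/2$ and $b\to2$. So for small $\theta$, the ratio is at least $\frac14\,2^{\eta t/2}\,\delta^{-1+\eta}$.

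For a suitable $t=O_{\eta,C}(\log\log N)$, the factor $2^{\eta t/2}$ is $\omega(\log^Cn)$. An $O(\delta^{-1+\eta}\log^Cn)$ approximation then distinguishes the two cases. The instance has size $N^{O(\log\log N)}$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ARV} S.~Arora, S.~Rao and U.~Vazirani. Expander flows, geometric embeddings and graph partitioning. \emph{J. ACM} 56(2), 2009.

\bibitem{Ban} W.~Banaszczyk. New bounds in some transference theorems in the geometry of numbers. \emph{Math. Ann.} 296, 1993.

\bibitem{BFK} N.~Bansal, U.~Feige, R.~Krauthgamer, K.~Makarychev, V.~Nagarajan, J.~Naor and R.~Schwartz. Min-max graph partitioning and small set expansion. \emph{FOCS} 2011. arXiv:1110.4319.

\bibitem{CLTZ} T-H.~H.~Chan, A.~Louis, Z.~G.~Tang and C.~Zhang. Spectral properties of hypergraph Laplacian and approximation algorithms. \emph{J. ACM} 65(3), 2018. arXiv:1605.01483.

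\bibitem{CDM} E.~Chlamt\'a\v{c}, M.~Dinitz and Y.~Makarychev. Minimizing the union: tight approximations for small set bipartite vertex expansion. \emph{SODA} 2017. arXiv:1611.07866.

\bibitem{CMM} E.~Chlamt\'a\v{c}, K.~Makarychev and Y.~Makarychev. How to play unique games using embeddings. \emph{FOCS} 2006.

\bibitem{CMVZ} J.~Chuzhoy, Y.~Makarychev, A.~Vijayaraghavan and Y.~Zhou. Approximation algorithms and hardness of the $k$-route cut problem. \emph{SODA} 2012. arXiv:1112.3611.

\bibitem{FHL} U.~Feige, M.~Hajiaghayi and J.~R.~Lee. Improved approximation algorithms for minimum weight vertex separators. \emph{SIAM J. Comput.} 38(2), 2008.

\bibitem{GL} S.~Ghoshal and A.~Louis. New approximation bounds for small-set vertex expansion. \emph{SODA} 2024. arXiv:2311.17001.

\bibitem{GM} M.~Gromov and V.~D.~Milman. A topological application of the isoperimetric inequality. \emph{Amer. J. Math.} 105, 1983.

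\bibitem{KMS} D.~Karger, R.~Motwani and M.~Sudan. Approximate graph coloring by semidefinite programming. \emph{J. ACM} 45(2), 1998.

\bibitem{KN} S.~Khot and A.~Naor. Nonembeddability theorems via Fourier analysis. \emph{Math. Ann.} 334, 2006.

\bibitem{Lee} J.~R.~Lee. On distance scales, embeddings, and efficient relaxations of the cut cone. \emph{SODA} 2005.

\bibitem{LM} A.~Louis and Y.~Makarychev. Approximation algorithms for hypergraph small set expansion and small set vertex expansion. arXiv:1404.4575. Journal version: \emph{Theory of Computing} 12(17), 2016.

\bibitem{Man} P.~Manurangsi. Inapproximability of maximum biclique problems, minimum $k$-cut and densest at-least-$k$-subgraph from the Small Set Expansion Hypothesis. arXiv:1705.03581, 2017, Section 4.

\bibitem{MPX} G.~L.~Miller, R.~Peng and S.~C.~Xu. Parallel graph decompositions using random shifts. \emph{SPAA} 2013.

\bibitem{MH} J.~Milnor and D.~Husemoller. \emph{Symmetric Bilinear Forms}, Chapter II. Springer, 1973.

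\bibitem{Pisier} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.

\bibitem{RS} P.~Raghavendra and D.~Steurer. Graph expansion and the Unique Games Conjecture. \emph{STOC} 2010.

\end{thebibliography}

\end{document}
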